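\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{\beta^{\star}}
\newcommand{\ts}{\theta^{\star}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\hyp}[1]{\textup{\textbf{(#1)}}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The exact slow rate of permutation-invariant penalties\\ in sparse linear regression}
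\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec.intro}

Most procedures for sparse linear regression minimize the sum of the empirical risk and a penalty. With $n$ observations and $d$ variables, exhaustive search predicts a signal of bounded sparsity at the \emph{fast rate} $\ln(d)/n$, whatever the design \cite{BTW}. Without assumptions on the correlations between variables, the Lasso is only guaranteed the \emph{slow rate} $\sqrt{\ln(d)/n}$, and its risk is indeed at least of order $1/\sqrt n$ for some designs \cite{FS,DHL}; see also \cite{CP,Bel18}. Zhang, Wainwright and Jordan \cite{ZWJ} proved that no \emph{coordinate-separable} penalty, convex or not, repairs this. For a suitable design, the penalized criterion has a local minimizer whose prediction loss is at least of order $1/\sqrt n$.

Their theorem leaves two questions open. First, it says nothing about penalties that couple the coordinates. Many of the penalties proposed as improvements of the Lasso do so while treating all variables alike: SLOPE \cite{SLOPE}, the $k$-support norm \cite{AFS}, sorted concave penalties \cite{FZ}, the trimmed Lasso \cite{BCM} and the spike-and-slab Lasso \cite{RG}. Second, as noted in \cite{ZWJ}, a factor $\sqrt{\ln d}$ separates the lower bound from the upper bound. The other lower bounds we know of concern different questions: preconditioned versions of the Lasso \cite{KKMR}, its estimation error \cite{PM}, the asymptotic risk of convex penalties with random designs \cite{CM,TYR}, or polynomial-time estimators forced to be sparse, under a complexity assumption \cite{ZWJ14}.

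\medskip

The goal of this paper is to decide whether some \emph{permutation-invariant} penalty escapes the slow rate, and to find the exact rate of the best one.

The starting point is an idea of Arlot \cite{Arl}, who showed that all penalties depending only on the dimension of the model are suboptimal for selecting among histograms with heteroscedastic data. When a penalty cannot tell two candidates apart, the empirical risk decides alone, and it moves the parameters to where the noise is largest. A whole class of penalties can therefore be ruled out by studying one set of candidates, defined without any penalty. Here, the candidates that cannot be told apart are the rearrangements of a vector. The new difficulty is to obtain exact local minimizers, even when the noise has been fitted entirely and no longer attracts any coefficient.

\medskip

The framework is described in Section~\ref{sec.frame}, and the known bounds are recalled in Section~\ref{sec.known}. The main results are in Section~\ref{sec.main}. First, for all $n$ and $d$ larger than an absolute constant, we build a normalized design, a $2$-sparse signal and a single event on which \emph{every} monotone permutation-invariant penalty has a local minimizer suffering the slow rate, logarithmic factor included (Theorem~\ref{th.main}). The whole penalty, not only a tuning constant, may be chosen knowing the data and the signal. For convex penalties, the bound applies to every minimizer. It is sharp up to an absolute constant for all values of the parameters (Corollary~\ref{cor.rate}). Second, when $d\le n$ and the penalty is deterministic, monotonicity can be dropped (Theorem~\ref{th.nonmon}).

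Section~\ref{sec.concl} discusses the scope of these results. The proofs are gathered in Section~\ref{sec.proofs}.

\section{Framework}\label{sec.frame}

\subsection{Sparse linear regression}
We observe
\[ Y=X\bs+\sigma z\in\R^n , \]
where $X\in\R^{n\times d}$ is deterministic, $\sigma>0$ and $z$ is a standard Gaussian vector. The Euclidean norm is denoted by $\norm{\cdot}$. Let $\mathcal X$ be the set of designs whose columns have norm at most $\sqrt n$. A design is \emph{normalized} when all these norms equal $\sqrt n$. The quality of $\beta\in\R^d$ is measured by the prediction loss
\[ \ell(\bs,\beta):=n^{-1}\norm{X(\beta-\bs)}^2 . \]
For $s\ge1$ and $R>0$, we write $\mathcal B(s,R):=\{\beta:\norm{\beta}_0\le s,\ \norm{\beta}_1\le R\}$.

\subsection{Penalization}
Given $\pen:\R^d\to[0,+\infty]$, define
\[ \crit(\beta):=n^{-1}\norm{Y-X\beta}^2+\pen(\beta) . \]
Let $\Loc(\pen)$ be the set of local minimizers of $\crit$, that is, of points at which $\crit$ is finite and minimal over some neighbourhood. When $\pen$ is convex, these points are global minimizers and share the same value of $X\beta$. We consider three assumptions.
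\begin{enumerate}
\item[\hyp{Lsc}] $\pen$ is lower semicontinuous and not identically $+\infty$.
\item[\hyp{Sym}] $\pen$ is invariant under permutations of the coordinates.
\item[\hyp{Mon}] $\pen(\beta')\le\pen(\beta)$ whenever $|\beta'_j|\le|\beta_j|$ for all $j$.
\end{enumerate}
The class of penalties satisfying all three is denoted by $\cP$. It is stable under multiplication by $\lambda\ge0$, with $0\times\infty=0$. Assumption \hyp{Lsc} ensures that minimizers exist, and \hyp{Mon} also holds for all the penalties of \cite{ZWJ}.

\subsection{Examples of penalties}
The class $\cP$ contains the Lasso, ridge, bridge, SCAD and MCP penalties, all norms invariant under permutations and sign changes, and the five non-separable penalties listed in Section~\ref{sec.intro}. It also contains $\norm{\beta}_1-\norm{\beta}$ and every nonnegative nondecreasing function of $\norm{\beta}_0$. Constraints such as $\norm{\beta}_1\le R$ or $\norm{\beta}_0\le s$ correspond to penalties with values in $\{0,+\infty\}$.

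\section{Known bounds on the slow rate}\label{sec.known}

The rate of interest is
\begin{equation}\label{eq.psi}
\psi:=\min\left\{R^2,\ \sigma R\sqrt{\frac1n\ln\Big(e+\frac{d\sigma}{R\sqrt n}\Big)},\ \frac{\sigma^2\min\{n,d\}}{n}\right\} .
\end{equation}
It is the rate of aggregation over the whole $\ell_1$-ball, with no sparsity assumption \cite{RT}. Bellec \cite{Bel19} proved that the constrained Lasso attains it for every design. We use the following form of his result, and include a short proof in Section~\ref{sec.proof.upper} for completeness.

\begin{proposition}[after \cite{Bel19}]\label{pro.upper}
Let $X\in\mathcal X$ and $\norm{\bs}_1\le R$. If $\widehat\beta$ minimizes $\norm{Y-X\beta}$ over $\{\norm{\beta}_1\le R\}$, then $\E[\ell(\bs,\widehat\beta)]\le10\,\psi$.
\end{proposition}

The closest earlier lower bound is the following.

\begin{theorem}[Theorem~1 in \cite{ZWJ}]\label{th.ZWJ}
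Let $d\ge n\ge4$, $s\ge2$ and $R\ge8\sigma/\sqrt n$. Some $X\in\mathcal X$ exists such that, for every $\pen(\beta)=\sum_j\rho_j(\beta_j)$ where each $\rho_j$ is even, nondecreasing on $[0,+\infty)$ and null at $0$,
\[ \sup_{\bs\in\mathcal B(s,R)}\E\Big[\inf_{\lambda\ge0}\ \sup_{\beta\in\Loc(\lambda\pen)}\ell(\bs,\beta)\Big]\ge c\min\Big\{\sigma^2,\frac{\sigma R}{\sqrt n}\Big\} , \]
where $c>0$ is an absolute constant.
\end{theorem}

With a separable penalty and a block-diagonal design, the criterion splits into small independent problems. No such reduction is available for $\pen\in\cP$.

\section{Permutation-invariant penalization}\label{sec.main}

\subsection{Candidates common to all penalties}
Write $\beta'\preceq\beta$ when a permutation $\pi$ exists such that $|\beta'_j|\le|\beta_{\pi(j)}|$ for all $j$. In that case, $\pen(\beta')\le\pen(\beta)$ for every $\pen\in\cP$. We say that $\beta'$ \emph{improves on} $\beta$ when
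\[ \beta'\preceq\beta,\qquad \norm{Y-X\beta'}\le\norm{Y-X\beta} , \]
and either the last inequality is strict or $\norm{\beta'}_1<\norm{\beta}_1$. For $U\subset\R^d$, let $\Eff(U)$ be the set of points of $U$ on which no point of $U$ improves.

The set $\Eff(U)$ depends on the data but on no penalty. It plays the part of the empirical risk minimizers of each dimension in \cite[Lemma~1]{Arl}. Pareto-optimal vectors were also used for the Lasso in \cite{FS}.

\begin{lemma}\label{le.eff}
Let $U\subset\R^d$ be closed, nonempty, and stable under moving coordinates towards zero. For every $\pen\in\cP$, the minimum of $\crit$ over $U$ is finite and attained at a point of $\Eff(U)$. In particular, if $\Eff(U)$ lies in the interior of $U$, then $\Eff(U)\cap\Loc(\pen)\neq\emptyset$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le.eff}]
We have $0\in U$ and $\pen(0)<\infty$, so the infimum is finite. Given $\beta\in U$, consider the polyhedron of vectors $\beta'$ supported in the support of $\beta$, such that $X\beta'=X\beta$ and $\beta'_j\beta_j\ge0$ for all $j$. By the Minkowski--Weyl theorem, $\beta$ is the sum of a convex combination $\beta'$ of its vertices and a vector of its recession cone. Each $\beta'_j$ then lies between $0$ and $\beta_j$, so $\beta'\in U$ and $\crit(\beta')\le\crit(\beta)$. Since vertices are supported on linearly independent columns, $\norm{\beta'}\le C_X\norm{X\beta}$ for some $C_X$ depending only on $X$.

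A minimizing sequence can therefore be taken bounded, and the set of minimizers over $U$ is nonempty and closed by \hyp{Lsc}. A minimizer with smallest $\ell_1$-norm belongs to $\Eff(U)$.
\end{proof}

\subsection{Suboptimality of permutation-invariant penalization}

\begin{theorem}\label{th.main}
Absolute constants $n_0,c>0$ exist such that the following holds for all $n,d\ge n_0$ and $\sigma,R>0$. There are a normalized design $X$, a vector $\bs\in\mathcal B(2,R)$ and an event of probability at least $9/10$ on which, for every $\pen\in\cP$, some $\widehat\beta\in\Loc(\pen)$ satisfies
\begin{equation}\label{eq.main}
\ell(\bs,\widehat\beta)\ge c\,\psi .
\end{equation}
On the same event, if $\pen\in\cP$ is convex, every minimizer of $\crit$ satisfies \eqref{eq.main}.
\end{theorem}

Theorem~\ref{th.main} is proved in Section~\ref{sec.proof.main}. Together with Proposition~\ref{pro.upper}, it gives the exact order of the quantity studied in \cite{ZWJ}, for the class $\cP$.

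\begin{corollary}\label{cor.rate}
For all $n,d\ge n_0$, $s\ge2$ and $\sigma,R>0$,
\[ \frac{9c}{10}\,\psi\le\sup_{X\in\mathcal X}\ \inf_{\pen\in\cP}\ \sup_{\bs\in\mathcal B(s,R)}\E\Big[\inf_{\lambda\ge0}\ \sup_{\beta\in\Loc(\lambda\pen)}\ell(\bs,\beta)\Big]\le10\,\psi . \]
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The event does not depend on the penalty. Theorem~\ref{th.main} thus covers any data-driven choice within $\cP$, such as cross-validating all the weights of SLOPE, and even choices that use $\bs$.
\item For $R=\sigma$ and $n\le d\le e^n$, $\psi$ is of order $\sigma^2\sqrt{\ln(d)/n}$, whereas Theorem~\ref{th.ZWJ} gives $\sigma^2/\sqrt n$. So the bound is stronger even for the separable members of $\cP$. The two classes are not nested, since \cite{ZWJ} allows $\rho_j$ to depend on $j$.
\item For nonconvex penalties, ``local'' cannot be replaced by ``global''. The constraint $\norm{\beta}_0\le2$ belongs to $\cP$, and its global minimizers attain the fast rate.
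\item The constants have not been optimized and have no practical value.
\end{enumerate}
\end{remark}

\subsection{Illustration of Theorem~\ref{th.main}}
Let us describe the construction informally. The signal is the difference of two nearly equal columns, so its sparse representation needs two large coefficients of opposite signs. Many other pairs of columns have the same difference. This part of the design is a reweighted version of the example of \cite{DHL}. The set $U$ consists of the vectors for which the cancellation inside each pair is bounded.

On the boundary of $U$, some coefficient is spent on cancelling its partner. If much of the signal remains to be fitted, this coefficient is more useful on a column that is better correlated with the signal. Otherwise, it can be handed over to another pair, where it fits the noise and the signal together. The second move is available even when the residual is zero. Hence, $\Eff(U)$ avoids the boundary.

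Inside $U$, fitting the signal takes many moderate coefficients. The empirical risk prefers to put them on ``decoy'' columns, which are orthogonal to the signal but so numerous that some are strongly correlated with the noise. So a point of $\Eff(U)$ either misses the signal or overfits. The decoys are the source of the logarithm in \eqref{eq.psi}.

\subsection{Penalties that are not monotone}
Without \hyp{Mon}, the criterion may have no local minimizer at all when $d>n$. When $d\le n$, permutation invariance alone forces the slow rate.

\begin{theorem}\label{th.nonmon}
Absolute constants $n_0,c>0$ exist such that the following holds for $n\ge d\ge n_0$ and $R\ge8\sigma/\sqrt n$. There are a normalized design $X$ of rank $d$ and a vector $\beta^1\in\mathcal B(2,R)$ such that, for every deterministic penalty satisfying \hyp{Lsc} and \hyp{Sym},
\[ \max_{\bs\in\{0,\beta^1\}}\Prob\big(\exists\,\widehat\beta\in\Loc(\pen):\ \ell(\bs,\widehat\beta)\ge c\,\psi\big)\ge\frac15 . \]
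\end{theorem}

Theorem~\ref{th.nonmon} is proved in Section~\ref{sec.proof.nonmon}. Here the penalty may depend on $X$, $\sigma$ and $R$, but not on $Y$ or on which of the two signals is the true one.

\section{Conclusion: What can be gained by changing the penalty?}\label{sec.concl}

For a guarantee valid for all designs and all local minimizers, nothing in $\cP$ beats the constrained Lasso by more than a constant factor. Knowing that the signal has only two nonzero coefficients does not improve on the rate given by its $\ell_1$-norm. Faster rates require an assumption on the design, a way to select among local minimizers, a penalty outside $\cP$, or another kind of estimator.

These results concern a class of criteria and do not establish computational hardness. They also leave open the case of penalties that are both data-driven and not monotone.

\section{Proofs}\label{sec.proofs}

\subsection{Notation}
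The letter $L$ denotes a positive absolute constant, which may change from line to line. We denote by $W$ a standard Gaussian variable and by $\varphi$ its density, and set $\overline\Phi(t)=\Prob(W>t)$. Recall that $\overline\Phi(t)\le e^{-t^2/2}/2$ for $t\ge0$.

We rescale the problem by setting $Z=X/\sqrt n$, $\theta=\beta\sqrt n/\sigma$, $y=Y/\sigma=Z\ts+z$ and $A=R\sqrt n/\sigma$. The criterion becomes proportional to $Q+\rho$, where
\[ Q(\theta):=\tfrac12\norm{y-Z\theta}^2 \]
and $\rho$ satisfies the same assumptions as $\pen$. After multiplication by $n/\sigma^2$, the loss is $\norm{Z(\theta-\ts)}^2$ and $\psi$ is
\[ \Psi:=\min\big\{A^2,\ A\sqrt{\ln(e+d/A)},\ n,\ d\big\} . \]

\subsection{Probabilistic tools}
We use two classical facts about a standard Gaussian vector $z$. For any vectors $Z_j$ and $u>0$, \v{S}id\'ak's inequality \cite{Sid} states that
\begin{equation}\label{eq.sidak}
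\Prob\big(\max\nolimits_j|\scal{Z_j}{z}|\le u\big)\ge\prod\nolimits_j\Prob(|\scal{Z_j}{z}|\le u) .
\end{equation}
For any closed set $K$ of positive measure, Talagrand's transportation inequality \cite{Tal}, applied to the law of $z$ given $z\in K$, yields
\begin{equation}\label{eq.tal}
\E[\dist(z,K)^2]\le2\ln\big(1/\Prob(z\in K)\big) .
\end{equation}

\begin{lemma}\label{le.stretch}
Let $J$ be a set of coordinates, $t,\tau\ge0$ and $\epsilon\in\{-1,1\}$. Define $h^\epsilon(z)_j=\epsilon(\epsilon z_j-t)_+\un_{j\in J}$. Then $\E\norm{h^\epsilon(z)}^2\le\card(J)\overline\Phi(t)$, and the total variation distance between the laws of $z$ and $z+\tau h^\epsilon(z)$ is at most $\tau(\card(J)\overline\Phi(t)/2)^{1/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le.stretch}]
Integration by parts gives $\E[(W-t)_+^2]\le\E[W(W-t)_+]=\overline\Phi(t)$, hence the first bound. Let $S(x)=x+\tau(x-t)_+$. The Kullback--Leibler divergence of the law of $S(W)$ with respect to that of $W$ is
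\[ \E\Big[\frac{S(W)^2-W^2}{2}-\ln S'(W)\Big]\le\overline\Phi(t)\Big(\tau+\frac{\tau^2}{2}-\ln(1+\tau)\Big)\le\tau^2\,\overline\Phi(t) . \]
Summing over $J$ and applying Pinsker's inequality gives the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{sec.proof.main}
The proof has four parts:
\begin{itemize}
\item choose the parameters (Claim~\ref{cl.param}) and build the design and the set $U$;
\item define the event $\Omega$ (Claim~\ref{cl.event});
\item show that $\Eff(U)$ is interior to $U$ on $\Omega$ (Claim~\ref{cl.interior});
\item show that all points of $\Eff(U)$ have a large loss on $\Omega$ (Claim~\ref{cl.loss}).
\end{itemize}
Two large absolute constants are used. The constant $L_0\ge100$ is fixed first, and then $k_0$, a multiple of $4$ with $k_0\ge200^2$.

\begin{claim}\label{cl.param}
If $n,d\ge n_0:=2^{k_0+1}$, there are $a\in(0,A]$ and a multiple $k\ge k_0$ of $4$ such that, with $t=\sqrt k$ and $\bar a=\max\{a,1\}$,
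\[ \bar a\,2^k\le d/2,\qquad at+k\le n/2,\qquad\min\{a^2,at\}\ge\Psi/L . \]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl.param}]
Let $N=\min\{n,d\}$ and $a_0=\min\{A,N/n_0\}$. Define
\[ x=\min\Big\{\log_2\frac{d}{2\max\{a_0,1\}},\ \frac n4\Big\},\qquad k=4\lfloor x/4\rfloor,\qquad a=\min\Big\{a_0,\frac{n}{4t}\Big\} . \]
Then $x\ge k_0$, so $k\ge\max\{k_0,x/2\}$, and the first two inequalities hold.

If $a=n/(4t)$, then $\min\{a^2,at\}\ge n/4$. If $a=N/n_0$, this minimum is at least $N/n_0$. If $a=A\le1$, it equals $A^2$. Finally, if $a=A>1$, then $d/A\ge n_0$, so that $Lat\ge\min\{A\sqrt{\ln(e+d/A)},A\sqrt n\}$, and $A\sqrt n\ge\min\{A^2,n\}$.
\end{proof}

\paragraph{The design.} Define
\begin{gather*}
\delta^2=\frac{\min\{1,t/a\}}{1000},\qquad c_1=\sqrt{1-\delta^2},\qquad c_2=\sqrt{1-64\delta^2},\\
p=\Prob\big(12<|W|/c_1<14\big),\qquad q=\lceil L_0\bar a\rceil,\qquad m=\lceil10q/p\rceil,\qquad G=\lceil a/t\rceil .
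\end{gather*}
Note that $c_1^2\ge0.999$ and $c_2^2\ge0.936$. Since $p$ is bounded below by an absolute constant, $m+q\le L_1\bar a$, where $L_1$ depends only on $L_0$.

In $\R^n$, take unit vectors $e_0,e_1,\dots,e_m,e'_1,\dots,e'_q$ and $k$-dimensional subspaces $V_1,\dots,V_G$, all mutually orthogonal. Each $V_g$ is identified with $\R^k$ through an orthonormal basis. The columns of $Z$ are the following unit vectors:
\begin{itemize}
\item \emph{pairs}: $c_1e_j+\delta e_0$ and $c_1e_j-\delta e_0$, with coefficients $u_j$ and $v_j$, for $1\le j\le m$;
\item \emph{singles}: $c_2e'_l+8\delta e_0$, with coefficient $w_l$, for $1\le l\le q$;
\item \emph{decoys}: the $2^k$ vectors of $t^{-1}\{-1,1\}^k$ in each $V_g$, some of them repeated so that $Z$ has exactly $d$ columns.
\end{itemize}
There is enough room when $k_0$ is large. For the rows, $Gk\le at+k\le n/2$, and $\bar at\le at+k$ gives $m+q\le L_1n/(2t)\le n/4$. For the columns, $G\le\bar a$ and $2m+q\le2L_1\bar a$, so that $G2^k$ and $2m+q$ are both at most $\bar a2^k\le d/2$.

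The signal $\ts$ has $u_1=-v_1=a/2$ and all other coefficients equal to zero. Thus $\norm{\ts}_1\le A$ and $Z\ts=\delta ae_0$.

For $\theta\in\R^d$, let
\[ s_j=u_j+v_j,\qquad\Delta_j=u_j-v_j,\qquad D=\sum_j\Delta_j+8\sum_lw_l , \]
and let $\mu_g$ be the projection of $Z\theta$ onto $V_g$. For the noise, let $\zeta_j=\scal{z}{e_j}/c_1$, $\xi_l=\scal{z}{e'_l}/c_2$ and $b=a+\scal{z}{e_0}/\delta$, and let $z_g$ be the projection of $z$ onto $V_g$. Up to an additive term independent of $\theta$,
\begin{equation}\label{eq.Q}
2Q(\theta)=c_1^2\sum_j(\zeta_j-s_j)^2+c_2^2\sum_l(\xi_l-w_l)^2+\delta^2(b-D)^2+\sum_g\norm{z_g-\mu_g}^2 .
\end{equation}
The loss is
\begin{equation}\label{eq.loss}
\norm{Z(\theta-\ts)}^2=c_1^2\sum_js_j^2+c_2^2\sum_lw_l^2+\delta^2(D-a)^2+\sum_g\norm{\mu_g}^2 .
\end{equation}

The \emph{cancellation} in pair $j$ is $\kappa_j=(|\Delta_j|-|s_j|)_+/2$. It equals $\min\{|u_j|,|v_j|\}$ if $u_jv_j<0$, and $0$ otherwise. The set
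\[ U:=\{\theta\in\R^d:\ \kappa_j\le8\text{ for all }j\} \]
satisfies the assumptions of Lemma~\ref{le.eff}.

\begin{claim}\label{cl.event}
Let $N_1=\card\{j:12<|\zeta_j|<14\}$, $N_2=\card\{l:|\xi_l|\le2\}$ and
\[ T=\sum_j|\zeta_j|\un_{|\zeta_j|\ge16}+8\sum_l|\xi_l| . \]
An event $\Omega$ of probability at least $9/10$ exists on which:
\begin{enumerate}
\item[\textup{(i)}] $|\scal{z}{e_0}|\le3$;
\item[\textup{(ii)}] $\min\{2N_1,32N_2\}>T+|b|$;
\item[\textup{(iii)}] at most $a/(8t)$ of the $m+q$ numbers $|\zeta_j|$, $|\xi_l|$ exceed $t/100$;
\item[\textup{(iv)}] at least $G/2$ indices $g$ satisfy $\norm{z_g}_1\ge0.7k$ and $\norm{z_g}\le1.5t$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl.event}]
Property (i) fails with probability less than $0.01$. It implies $|b|\le a+3/\delta\le100\bar a\le q$.

The expectations of $2N_1$ and $32N_2$ are at least $20q$. Moreover, $p\ge2c_1\varphi(13c_1)$, so that
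\[ \E\big[|\zeta_j|\un_{|\zeta_j|\ge16}\big]=2\varphi(16c_1)/c_1\le p/100 . \]
Since $8\,\E|\xi_l|\le6.7$, we get $\E[T]\le7q$. The variances of $N_1$, $N_2$ and $T$ are at most $Lq$, with $L$ independent of $L_0$ and $k_0$. By Chebyshev's inequality, for $L_0$ large, $\min\{2N_1,32N_2\}\ge15q$ and $T\le8q$ with probability at least $0.99$. With (i), this gives (ii).

The count in (iii) has expectation at most $L_1\bar ae^{-k/30000}$. If (iii) fails, this count is at least $\max\{1,a/(8t)\}\ge\bar a/(8t)$. By Markov's inequality, this has probability at most $8L_1te^{-k/30000}$.

Finally, $\E|W|>0.79$, so each $g$ violates the conditions in (iv) with probability at most $L/k$ by Chebyshev's inequality. Hence (iv) fails with probability at most $2L/k$. The last two probabilities are less than $0.01$ for $k_0$ large.
\end{proof}

The rest of the proof is deterministic.

\begin{claim}\label{cl.interior}
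On $\Omega$, every $\theta\in\Eff(U)$ satisfies $\max_j\kappa_j<8$, and so is interior to $U$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl.interior}]
Assume that $\theta\in\Eff(U)$ and $\kappa_i=8$. Two changes of variables preserve \eqref{eq.Q}, the set $U$, the relation $\preceq$, the $\ell_1$-norm and property (ii), which is the only property of $\Omega$ used here.
\begin{itemize}
\item The first exchanges $u_j$ and $v_j$ for all $j$, and changes the signs of $b$ and of all $w_l,\xi_l$.
\item The second replaces $(u_j,v_j,\zeta_j)$ by $(-v_j,-u_j,-\zeta_j)$ for one $j$. It changes the sign of $s_j$ and keeps $\Delta_j$.
\end{itemize}
We may therefore assume that
\[ v_i=-8,\qquad u_i\ge8,\qquad\zeta_j\ge0\quad\text{for all }j\ne i . \]
For $x\in(0,16)$, \emph{contracting by $x$} means replacing $(u_i,v_i)$ by $(u_i-x,v_i+x)$. This strictly decreases $|u_i|$ and $|v_i|$, keeps $s_i$, lowers $D$ by $2x$, and stays in $U$.

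\smallskip
\emph{Step 1: two bounds.} First, $D\le b$, since otherwise a small contraction would improve on $\theta$.

Next, consider a modification of one single, or of one pair $j\neq i$. Suppose that it stays in $U$, yields a vector $\preceq\theta$, does not increase the corresponding term $(\xi_l-w_l)^2$ or $(\zeta_j-s_j)^2$, and raises $D$ by an amount in $(0,32)$. A contraction then restores $D$, and the result improves on $\theta$. So no such modification exists.

This gives $w_l\ge-|\xi_l|$ for all $l$, as otherwise $w_l$ could be slightly raised. For a pair with $\Delta_j<0$, it gives three facts:
\begin{itemize}
\item $|\Delta_j|\ge16$, as otherwise $u_j$ and $v_j$ could be exchanged;
\item $|\Delta_j|\le|s_j|$, as otherwise $u_j<0<v_j$ and the pair could be replaced by $(u_j+x,v_j-x)$ with $x>0$ small;
\item $|s_j|\le|\zeta_j|$, as otherwise the pair could be multiplied by $1-x$ with $x>0$ small.
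\end{itemize}
Hence $\Delta_j\ge-|\zeta_j|\un_{|\zeta_j|\ge16}$ for all $j$, and the negative terms of $D$ sum to at least $-T$.

\smallskip
\emph{Step 2: two available places.} By Step~1, the positive terms of $D$ sum to at most $T+|b|$. By (ii), indices $l$ and $j$ therefore exist such that
\[ |\xi_l|\le2,\quad-2\le w_l\le4,\qquad\text{and}\qquad12<|\zeta_j|<14,\quad0\le\Delta_j\le2 . \]
Since $\Delta_i\ge16$, we have $j\ne i$, so $\zeta_j\in(12,14)$. Let $f=\delta^2(b-D)$.

\smallskip
\emph{Step 3: the case $f>3$.} Contract by $8$ and add $4$ to $w_l$. The new $w_l$ belongs to $[2,8]$, so it is at most the old $|v_i|$, and the new $v_i$ is zero. The new vector is thus in $U$ and $\preceq\theta$. As $D$ increases by $16$, the variation of $Q$ is
\[ 4c_2^2(w_l+2-\xi_l)-16f+128\delta^2\le32-48+128\delta^2<0 . \]
This contradicts $\theta\in\Eff(U)$.

\smallskip
\emph{Step 4: the case $f\le3$.} We have $s_j\ge0$, since otherwise replacing $(u_j,v_j)$ by $(-v_j,-u_j)$ would improve on $\theta$. Hence $u_j\ge|v_j|$. We also have $u_j<8$. Otherwise $v_j\ge6$ and $s_j\ge14>\zeta_j$, so lowering $u_j$ and $v_j$ by the same small amount would improve on $\theta$.

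Let $x=8-u_j\in(0,8]$, $x'=\min\{x,(v_j)_+\}$ and $h=x-x'\ge0$. Contract by $x$ and replace $(u_j,v_j)$ by $(8,v_j-x')$. This exchanges $|v_i|$ and $|u_j|$, does not increase $|v_j|$, and strictly decreases $|u_i|$. The new vector is in $U$, is $\preceq\theta$, and has a smaller $\ell_1$-norm.

The move raises $s_j$ by $h$ and lowers $D$ by $h$. If $h=0$, then $Q$ is unchanged. If $h>0$, then $v_j-x'\le0$, so $s_j+h\le8$, and the variation of $Q$ is
\[ -c_1^2h(\zeta_j-s_j-h)+fh-\frac{(c_1^2-\delta^2)h^2}{2}\le(3-4c_1^2)h<0 . \]
In both cases the new vector improves on $\theta$, a contradiction.
\end{proof}

\begin{claim}\label{cl.loss}
On $\Omega$, every $\theta\in\Eff(U)$ satisfies $\norm{Z(\theta-\ts)}^2>\delta^2a^2/4$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl.loss}]
Assume the contrary. By \eqref{eq.loss} and (i),
\begin{equation}\label{eq.acc}
|D-a|\le\frac a2,\qquad\sum_js_j^2+\sum_lw_l^2\le\frac{at}{3000},\qquad\delta^2|b-D|\le\frac{\delta^2a}{2}+3\delta\le\frac{t}{1000} .
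\end{equation}

\emph{Step 1: an attractive decoy with a small coefficient.} By \eqref{eq.loss}, one of the indices $g$ in (iv) satisfies $\norm{\mu_g}^2\le\delta^2a^2/(2G)$, hence $\norm{\mu_g}\le\min\{a,t\}/5$. The residual $r=z_g-\mu_g$ then satisfies $\norm{r}_1\ge k/2$ and $\norm{r}\le2t$.

Choose $2^{k/4}$ distinct decoys of $V_g$ whose signs agree with those of $r$ on its $3k/4$ largest coordinates in absolute value. Each has inner product at least $\norm{r}_1/(2t)\ge t/4$ with $r$.

Every decoy $Z_\nu\in V_g$ satisfies $\theta_\nu\scal{Z_\nu}{r}\ge0$, since otherwise shrinking $\theta_\nu$ slightly would improve on $\theta$. These nonnegative terms sum to $\scal{\mu_g}{r}\le2t\norm{\mu_g}$. So one of the chosen decoys satisfies
\[ \scal{Z_\nu}{r}\ge t/4\qquad\text{and}\qquad0\le\theta_\nu\le\eta:=2\min\{a,t\}\,2^{-k/4} . \]

\emph{Step 2: an exchange.} Call \emph{block} a pair or a single. For a block, let $M$ be the largest absolute value of its coefficients, and let $(s,\zeta,\Gamma)$ stand for $(s_j,\zeta_j,\Delta_j)$ or $(w_l,\xi_l,8w_l)$. Then $D$ is the sum of the $\Gamma$ over all blocks, and since $\theta\in U$,
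\[ |s|\le2M,\qquad|\Gamma|\le8M,\qquad M\le|s|+8 . \]
Suppose that a block satisfies $2\eta\le M\le t/8$ and $|\zeta|\le t/100$. Set its coefficients to zero and raise $\theta_\nu$ to $M$. The new vector is in $U$ and $\preceq\theta$. With $x=M-\theta_\nu\in[M/2,M]$, the decoy term of $Q$ decreases by
\[ x\scal{Z_\nu}{r}-\frac{x^2}{2}\ge\frac M2\Big(\frac t4-\frac t{16}\Big)=\frac{3Mt}{32} . \]
By \eqref{eq.acc}, the other terms of $Q$ increase by at most
\[ |\zeta||s|+\delta^2|b-D||\Gamma|+\frac{\delta^2\Gamma^2}{2}\le(0.02+0.008+0.004)Mt<\frac{3Mt}{32} . \]
The new vector improves on $\theta$, so no such block exists.

\smallskip
\emph{Step 3: the signal is missed.} Every block is thus of one of the following three kinds.
\begin{itemize}
\item $M>t/8$. Then $M>16$, so $|s|\ge M/2$ and $|\Gamma|\le64M^2/t\le256s^2/t$. By \eqref{eq.acc}, these blocks contribute at most $a/8$ to $D$.
\item $M\le t/8$ and $|\zeta|>t/100$. Then $|\Gamma|\le t$. By (iii), these blocks contribute at most $a/8$.
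\item $M<2\eta$. These blocks contribute at most $16\eta L_1\bar a\le32L_1t\,2^{-k/4}a$, which is at most $a/8$ for $k_0$ large.
\end{itemize}
Hence $D\le3a/8$, which contradicts \eqref{eq.acc}.
\end{proof}

We can now conclude. On $\Omega$, by Lemma~\ref{le.eff} and Claim~\ref{cl.interior}, every penalty of $\cP$ has a local minimizer in $\Eff(U)$. By Claims~\ref{cl.loss} and~\ref{cl.param}, its rescaled loss is at least
\[ \frac{\delta^2a^2}{4}=\frac{\min\{a^2,at\}}{4000}\ge\frac{\Psi}{L} . \]
For a convex penalty, all minimizers have this same loss. \qed

\subsection{Proof of Theorem~\ref{th.nonmon}}\label{sec.proof.nonmon}
Only permutations are now available. We show that if the criterion has no bad local minimizer when the signal is present, then an overfitting vector is nearly optimal when the signal is absent. A small perturbation of the noise then makes the global minimizer overfit.

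Adding rows of zeros, we may assume $n=d$. Let $t_0\ge12$ be a large absolute constant and $n_0=8e^{t_0^2}$. In this section,
\begin{gather*}
a=\min\{A,de^{-t_0^2}\}\ge8,\qquad t=\sqrt{\ln(d/a)}\ge t_0,\\
\delta^2=\tfrac12\min\{1,t/a\},\qquad E=\delta^2a^2,\qquad H=de^{-t^2/2}=ae^{t^2/2} .
\end{gather*}
Then $4a\le E\le at/2$, $\delta^2a\le t/2$ and $E\ge\Psi/L$.

As in \cite{CP,ZWJ}, we use $2\times2$ blocks. For $\eta^2\le1/2$, let $B(\eta)$ be the matrix with columns $(\sqrt{1-\eta^2},\eta)$ and $(\sqrt{1-\eta^2},-\eta)$. For $v\in\R^2$,
\begin{equation}\label{eq.block}
\norm{B(\eta)v}^2=(v_1+v_2)^2-4\eta^2v_1v_2\ge\max\big\{2\eta^2\norm{v}^2,\ (v_1+v_2)^2/2\big\} .
\end{equation}
The matrix $Z$ is block-diagonal. Its first block is $B(\delta)$. For each $i\in\{1,2,3,4\}$, it has $\lceil E\rceil$ blocks $B(\eta_i)$, called blocks of level $i$, where $\eta_i=E^{i/4-1}/2$. It is the identity on the set $J$ of remaining coordinates, and $\card(J)\ge d/2$ for $t_0$ large. The nonzero signal is $\theta^1=(a/2,-a/2,0,\dots,0)$.

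Let $F^0_z$ and $F^1_z$ be the criteria $Q+\rho$ when $\ts=0$ and $\ts=\theta^1$. They are coercive and lower semicontinuous, and up to a term independent of $\theta$,
\begin{equation}\label{eq.F01}
F^1_z(\theta)=F^0_z(\theta)-\delta^2a(\theta_1-\theta_2) .
\end{equation}
Let $\mathcal A_0$ be the set of $z$ for which $F^0_z$ has a global minimizer with $\norm{Z\theta}^2>E/16$. Let $\mathcal A_1$ be the set of $z$ for which $F^1_z$ has a local minimizer with $\norm{Z(\theta-\theta^1)}^2>E/16$. By \hyp{Lsc}, both are countable unions of closed sets. We must show that one of them has probability at least $1/5$.

With $h^\epsilon$ as in Lemma~\ref{le.stretch}, let $\Omega'$ be the event on which:
\begin{itemize}
\item the noise has norm at most $4$ on the first block and on at least half of the blocks of each level;
\item for $\epsilon=\pm1$, $\norm{h^\epsilon(z)}^2\le50H$ and $\card\{j\in J:\epsilon z_j\ge t+1\}\ge He^{-3t}$.
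\end{itemize}
By Markov's inequality, the first condition fails with probability at most $9e^{-8}$, and each norm bound with probability at most $0.01$. For $t_0$ large, each count is binomial with mean at least $d\varphi(t+2)/2\ge2He^{-3t}\ge400$, so Chebyshev's inequality bounds its failure probability by $0.01$. Hence $\Prob(\Omega')\ge0.9$.

From now on, fix $z\in\Omega'\setminus(\mathcal A_0\cup\mathcal A_1)$.

\begin{claim}\label{cl.empty}
Some $\theta'$ satisfies $|\theta'_1-\theta'_2|\le1$ and $F^0_z(\theta')\le\min F^0_z+L(\sqrt E+t^2)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl.empty}]
Let $\theta$ minimize $F^0_z$, so that $\norm{Z\theta}^2\le E/16$, and let $v^0=(\theta_1,\theta_2)$. At each level $i$, some block has noise of norm at most $4$ and coefficients $v^i$ with $\norm{B(\eta_i)v^i}^2\le1/8$. By \eqref{eq.block},
\[ \norm{v^i}\le E^{1-i/4}/2\qquad\text{and}\qquad|v^i_1+v^i_2|\le\sqrt E\qquad\text{for }0\le i\le4 . \]
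Define $\theta'$ by moving $v^{i-1}$ to the place of $v^i$ for $1\le i\le4$, and $v^4$ to the first block. Then $\rho(\theta')=\rho(\theta)$ and $|\theta'_1-\theta'_2|\le1$.

A block $B(\eta)$ with noise $\omega$ and coefficients $v$ contributes to $Q$ the quantity
\[ \tfrac12\norm{\omega}^2+\tfrac12(v_1+v_2)^2-2\eta^2v_1v_2-\scal{\omega}{B(\eta)v} . \]
The sum of the first two terms over the five blocks is unchanged. After the move, each of these blocks satisfies $\eta\norm{v}\le E^{1/4}$, hence $\norm{B(\eta)v}^2\le3E$, and its last two terms are at most $L\sqrt E$ in absolute value.

Before the move, each satisfies $|\scal{\omega}{B(\eta)v}|\le\sqrt E$. In addition, $2\eta_i^2v^i_1v^i_2\le1/16$ for $i\ge1$, and
\[ 2\delta^2v^0_1v^0_2\le\delta^2(v^0_1+v^0_2)^2/2\le\delta^2E/2\le t^2/8 . \]
So $Q$ increases by at most $L(\sqrt E+t^2)$.
\end{proof}

\begin{claim}\label{cl.overfit}
There are $\widetilde\theta$ and $\epsilon\in\{-1,1\}$ such that $F^0_z(\widetilde\theta)\le\min F^0_z+L(\sqrt E+t^2)$ and $\epsilon\widetilde\theta_j\ge1$ for every $j\in J$ with $\epsilon z_j>t$.
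\end{claim}

\begin{proof}[Proof of Claim~\ref{cl.overfit}]
Let $\widetilde\theta$ minimize $F^1_z$ over $U'=\{\theta:\theta_1-\theta_2\le2\}$. The minimum is finite because $\theta'\in U'$. On $U'$, the loss is at least $\delta^2(a-2)^2>E/16$. Since $z\notin\mathcal A_1$, the point $\widetilde\theta$ is not interior, so $\widetilde\theta_1-\widetilde\theta_2=2$. By \eqref{eq.F01}, $F^0_z(\widetilde\theta)\le F^0_z(\theta')+3\delta^2a$, which gives the first assertion.

Suppose that $\widetilde\theta_1\ge1$, hence $\widetilde\theta_2\ge-1$. Let $j\in J$ satisfy $z_j>t$ and $\widetilde\theta_j<1$. Exchanging coordinates $1$ and $j$ stays in $U'$, leaves $\rho$ unchanged, and decreases $Q$ by
\[ (\widetilde\theta_1-\widetilde\theta_j)\big(z_j-\scal{Z_1}{y}+(1-2\delta^2)\widetilde\theta_2\big) . \]
As $\scal{Z_1}{y}\le\delta^2a+4$, the second factor exceeds $t/2-5>0$. This contradicts the definition of $\widetilde\theta$, so the claim holds with $\epsilon=1$.

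If $\widetilde\theta_1<1$, then $\widetilde\theta_2<-1$. The same argument, with coordinate $2$ and all signs reversed, gives the claim with $\epsilon=-1$.
\end{proof}

Let $h=h^\epsilon(z)$, $\tau=1/(10\sqrt H)$ and $z'=z+\tau h$. By Claim~\ref{cl.overfit}, $\scal{h}{Z\widetilde\theta}\ge He^{-3t}$. Up to a constant, $F^0_{z'}(\theta)=F^0_z(\theta)-\tau\scal{h}{Z\theta}$. Any global minimizer $\theta''$ of $F^0_{z'}$ therefore satisfies
\[ \tau\scal{h}{Z\theta''}\ge\tau\scal{h}{Z\widetilde\theta}+F^0_z(\theta'')-F^0_z(\widetilde\theta)\ge\tau He^{-3t}-L(\sqrt E+t^2) . \]
Since $\norm{h}^2\le50H$ and $E\le at/2$, we get for $t_0$ large
\[ \norm{Z\theta''}\ge\frac{\sqrt a\,e^{t^2/4-3t}-L(\sqrt E+t^2)}{\sqrt{50}}>\sqrt E , \]
so that $z'\in\mathcal A_0$.

For each fixed $\epsilon$, Lemma~\ref{le.stretch} gives $\Prob(z+\tau h^\epsilon(z)\in\mathcal A_0)\le\Prob(\mathcal A_0)+1/20$. Therefore,
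\[ 0.9-\Prob(\mathcal A_0)-\Prob(\mathcal A_1)\le2\,\Prob(\mathcal A_0)+0.1 , \]
and $\max\{\Prob(\mathcal A_0),\Prob(\mathcal A_1)\}\ge1/5$. \qed

\subsection{Proof of Proposition~\ref{pro.upper}}\label{sec.proof.upper}
Let $\mu=Z(\widehat\theta-\ts)$. Since $Z\widehat\theta$ is the projection of $y$ onto a convex set containing $Z\ts$, we have $\norm{\mu}^2\le\scal{z}{\mu}$. So $\norm{\mu}$ is at most the norm of the projection of $z$ onto the range of $Z$, and $\E\norm{\mu}^2\le\min\{n,d\}$. Also, $\norm{\mu}\le\norm{\widehat\theta-\ts}_1\le2A$.

Let $u^2=2\ln(e+d/A)$ and $K=\{x:\norm{Z^\top x}_\infty\le u\}$. By \eqref{eq.sidak},
\[ \Prob(z\in K)\ge(1-e^{-u^2/2})^d\ge e^{-2A} , \]
so \eqref{eq.tal} gives $\E[\dist(z,K)^2]\le4A$. Now $\norm{\mu}^2\le2Au+\dist(z,K)\norm{\mu}$, hence $\norm{\mu}^2\le4Au+\dist(z,K)^2$. Taking expectations,
\[ \E\norm{\mu}^2\le4A(u+1)\le10A\sqrt{\ln(e+d/A)} . \]
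The three bounds together give $\E\norm{\mu}^2\le10\,\Psi$. \qed

\end{document}
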